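\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\def\pf{\noindent\textit{Proof:} }
\def\qed{\hfill{Q.E.D.}\smallskip}
\def\R{\mathbb R}
\def\T{\mathcal T}
\def\N{\mathcal N}
\def\LL{\mathcal L}
\def\X{\mathcal X}
\def\W{\mathcal W}
\def\ep{\varepsilon}
\let\pa=\partial
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[The Bondi mass loss of bound systems]
{Bound systems must radiate:\\ a lower bound for the Bondi mass loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study exact solutions of the Einstein equations containing $N\geq2$ well
separated bodies of mass about $M$ in a ball of radius $R\gg M$. The bodies may
be black holes. We assume that the far field is uniformly weak and outgoing, and
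that the field between the bodies is Newtonian to leading order. We prove that
the Bondi mass decreases at a mean rate of at least $c(M/R)^{N+3}$. Hence no such
system stays bound forever. For two bodies the lower bound holds with the constant
of Peters and Mathews.
\end{abstract}

\maketitle

\section{Introduction}

A binary star is expected to emit gravitational waves and therefore to be unable
to keep its orbit. Pulsar timing and the detected mergers of black holes agree
with this expectation. In the theory of Bondi, van der Burg, Metzner and Sachs
\cite{BBM,S}, the energy carried away by the waves is the decrease of the Bondi
mass.

One can ask how much energy an isolated system \emph{can} radiate, and how much it
\emph{must} radiate. The first question is answered by the positivity of the Bondi
mass, for which see Schoen--Yau \cite{SY}, Chru\'sciel--Jezierski--\L\c eski
\cite{CJL} and Huang--Yau--Zhang \cite{HYZ}. Recent work treats hyperboloidal data
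in all dimensions \cite{HKLZ} and the Penrose inequality \cite{O}. These results
bound the loss of mass from above. They do not exclude two black holes which circle
each other forever.

This paper answers the second question for bound systems of compact bodies. Put
$G=c=1$. Suppose that $N\geq2$ bodies with masses comparable to $M$ stay in a ball
of radius $R\gg M$, at mutual distances comparable to $R$. Under two conditions on
the vacuum field outside the bodies, we prove that the Bondi mass satisfies
\begin{equation}\label{main}
\frac{m(u_0)-m(u_1)}{u_1-u_0}\geq c_0\Big(\frac MR\Big)^{N+3}
\qquad\text{if } u_1-u_0\geq \frac{R^2}{M},
\end{equation}
with $c_0>0$. Consequently this regime ends within a time $CR(R/M)^{N+2}$. None of
the periodic, quasi-periodic or other bounded and uniformly separated motions of
Newton's theory can persist in it. For two bodies at distance at most $d$, the
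right side of (\ref{main}) can be replaced by
\[
\Big(\frac{32}5-o(1)\Big)\frac{m_1^2m_2^2(m_1+m_2)}{d^5}.
\]
We assume nothing about the interiors of the bodies.

The problem of periodic solutions goes back to Papapetrou \cite{Pa}. After work of
Gibbons--Stewart \cite{GS} and Bi\v c\'ak--Scholtz--Tod \cite{BST}, Alexakis and
Schlue \cite{AS} proved that time-periodic vacuum spacetimes, and sufficiently
regular non-radiating ones, are stationary near infinity. Their theorem needs no
weak field hypothesis, but it does not reach the bodies and gives no rate. The
rates are known from approximation methods \cite{PM,Pe,T,Da,W,B}, whose relation to
the exact theory was questioned in \cite{ERGH}. A rigorous estimate for the
quadrupole formula was obtained in \cite{AAK} for Einstein--Vlasov solutions close
to Minkowski spacetime. We know of no earlier lower bound such as (\ref{main}) for
exact solutions.

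The quadrupole formula would not suffice for (\ref{main}), since some Newtonian
motions have constant quadrupole moment. Rotating regular polygons and certain
orbits in \cite{MN} are examples. We show that one of the moments of order
$2,\dots,N$ always varies, and we prove the radiation formula for mass moments of
every order. The difficulty is that the wave of a high moment is much smaller than
the a priori size of the nonlinear terms. We overcome it by showing that, when
little energy is radiated, the oscillating part of the exact metric decays
rapidly. The nonlinear terms then hardly oscillate.

Our result is an a priori estimate. The two conditions are hypotheses on the
solution, and we neither derive them from initial data nor construct solutions
which satisfy them. We prove that the regime must end, but not that it ends in a
merger.

In Section 2 we state {\bf Condition A} and {\bf Condition B} and write down the
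field equations. In Section 3 we show that the bodies obey Newton's equations in
the limit and study their moments. In Section 4 we estimate the oscillation of the
exterior field. In Section 5 we prove the multipole formula. In Section 6 we
deduce the lower bounds for the mass loss.

\section{Bondi's radiating spacetimes with $N$ bodies}

We take $R$ as the unit of length and write $\ep=M/R<1$. Let $q$ be the round
metric of $S^2$, with connection $\nabla$, Laplacian $\triangle$ and local
coordinates $\theta^A$. Points of $S^2$ are unit vectors $n$. The Bondi--Sachs
metric can be written as
\begin{equation}\label{metric}
g=-(1-v)du^2-2e^{2\beta}du\,dr
+\gamma_{AB}(r\,d\theta^A-b^Adu)(r\,d\theta^B-b^Bdu),
\end{equation}
where $\gamma=q\exp\phi$ and $\phi$ is symmetric and trace-free. Denote
\[
\Psi=(\phi,b,v),\qquad \Phi=(\Psi,\beta),\qquad D=r\pa_r,\qquad \T=r\pa_u .
\]
Note that $\T D=(D-1)\T$. The symbol $Z^k$ stands for any product of $k$ of the
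operators $\pa_u$, $D$, $\nabla$.

Fix $N\geq2$, a number $0<\sigma<1$ and a sequence $K=(K_0,K_1,\dots)$ of positive
numbers. Let $I$ be a compact interval and let $0<\delta<1$.

\begin{description}
\item[Condition A] For $u\in I$ and $r\geq2$, the metric is smooth, vacuum and of
the form (\ref{metric}). The limit of $rv$ as $r\to\infty$ exists, and
\[
|Z^k\Phi|\leq K_k\,\frac{\ep}{r}\qquad\text{for all }k\geq0 .
\]
\item[Condition B] There are $C^1$ functions $m_a(t)>0$ and $z_a(t)\in\R^3$, for
$1\leq a\leq N$ and $t\in I+[0,4]$, such that
\[
\sigma\ep\leq m_a\leq\ep,\quad |z_a|\leq1,\quad
|z_a-z_{a'}|\geq\sigma\ \ (a\neq a'),
\]
and $|\dot z_a|\leq\delta$, $|\dot m_a|\leq\delta\ep$. There is a vacuum region
with coordinates $(t,y)$ ranging over
\[
t\in I+[0,4],\qquad |y|\leq4,\qquad |y-z_a(t)|\geq\sigma/4\ \text{ for all }a .
\]
At each of its points $(t_0,y)$, the components of $g$ and their derivatives of
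order at most two differ by at most $\delta\ep$ from those of the static metric
\[
-(1-2U(t_0,\cdot))dt^2+(1+2U(t_0,\cdot))|dy|^2,\qquad
U=\sum_a\frac{m_a(t)}{|y-z_a(t)|}.
\]
This region contains the shell $2\leq r\leq3$ of Condition A, and there $(t,y)$
differs from $(u+r,rn)$ by at most $\delta$ in $C^1$.
\end{description}

Condition A is a uniform outgoing radiation condition. It allows outgoing waves of
amplitude $\ep/r$ and frequency of order one, which are far stronger than those
produced by the orbits. It requires no expansion beyond the leading order. The
retarded multipole fields of the linearized theory satisfy its bounds when the
moments and their derivatives are $O(\ep)$; see \cite[(15)]{BC}. Condition B asks
for the Newtonian field up to a small fixed relative error, and only away from the
bodies. No equation of motion is assumed.

In the region of Condition A we use the Cartesian coordinates $x^0=u+r$,
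$x^i=rn^i$, their Minkowski metric and its wave operator $\Box$. Subscripts $u,r,A$
refer to the frame $\pa_u$, $\pa_r$, $r^{-1}\pa_{\theta^A}$. To any triple $\Psi$
we associate the tensor
\[
h=v\,du^2-2rb_A\,du\,d\theta^A+r^2\phi_{AB}\,d\theta^Ad\theta^B .
\]
Let $R'(h)$ and $\Ric'(h)$ be its linearized Riemann and Ricci tensors, so that
\begin{equation}\label{riem}
2R'_{\kappa\lambda\mu\nu}=\pa_\lambda\pa_\mu h_{\kappa\nu}
+\pa_\kappa\pa_\nu h_{\lambda\mu}-\pa_\kappa\pa_\mu h_{\lambda\nu}
-\pa_\lambda\pa_\nu h_{\kappa\mu}.
\end{equation}
By the Bianchi identity, the divergence of $R'$ is a combination of first
derivatives of $\Ric'$, and $\Box R'$ is a combination of second derivatives of
$\Ric'$. Put $F=r^2\Ric'(h)$.

\begin{lemma}\label{linear}
Let $S$ denote linear expressions in $\Psi$ and its derivatives by $D$ and
$\nabla$, with coefficients independent of $u$ and $r$. Then $F_{rr}=0$ and
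\begin{equation}\label{evol}
\begin{aligned}
F_{AB}&=D\T\phi_{AB}+S,\\
2F_{uA}&=\nabla^B\T\phi_{AB}-(D-2)\T b_A+S,\\
F_{uu}&=-\T v-\dv\T b+S.
\end{aligned}
\end{equation}
Moreover,
\begin{equation}\label{hyp}
\begin{aligned}
D(D+1)\phi_{AB}&=-2r^2R'_{rArB},\\
(D+2)(D-1)b_A&=-D\nabla^B\phi_{AB}+2F_{rA},\\
D(D+1)v&=-(D+1)\dv b-2F_{ru},
\end{aligned}
\end{equation}
and
\begin{equation}\label{tidal}
D(D-1)v=-2r^2R'_{urur}=-2x^ix^jR'_{0i0j}.
\end{equation}
\end{lemma}

\pf The tensor $h$ is trace-free and $h(\pa_r,\cdot)=0$. With
$W_\nu=\pa^\mu h_{\mu\nu}$ we have
\[
2\Ric'_{\mu\nu}=-\Box h_{\mu\nu}+\pa_\mu W_\nu+\pa_\nu W_\mu,\qquad
r^2\Box=D(D+1)+\triangle-2D\T .
\]
The $u$-derivatives in $W$ cancel, and
\[
rW_u=-(D+2)v-\dv b,\quad rW_A=(D+3)b_A+\nabla^B\phi_{AB},\quad W_r=0 .
\]
The part of $\pa_\mu$ which involves $\pa_u$ is $(\pa_\mu u)\pa_u$. This gives
(\ref{evol}). Differentiating $h(\pa_r,\cdot)=0$ and $W(\pa_r)=0$, we find
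\[
r^2(\Box h)(\pa_r,\cdot)=-2rW-2(D+1)h(\pa_u,\cdot),\qquad
(\pa_AW)(\pa_r)=-W_A/r .
\]
These give $F_{rr}=0$ and the last two lines of (\ref{hyp}). The remaining
identities follow from (\ref{riem}), using $(\pa_Ah)_{rB}=-\phi_{AB}/r$ and
$(\pa_A\pa_Bh)_{rr}=2\phi_{AB}/r^2$. \qed

\begin{lemma}\label{nonlinear}
If (\ref{metric}) is a vacuum metric, then
\begin{equation}\label{vac}
D\beta=\tfrac1{16}|D\gamma|_\gamma^2,\qquad
F=\tfrac14|\T\gamma|_\gamma^2\,du^2+E .
\end{equation}
Each component of $E$ is a finite sum of contractions of terms $r^jZ^k\beta$ and
$r^jf(\Phi)\,Z^k\Phi\,Z^{k'}\Phi$, where $j\in\{0,1\}$ and $f$ is smooth.
\end{lemma}

\pf The first identity is the Raychaudhuri equation $\Ric_{rr}=0$ \cite{S}. By
scaling in $(u,r)$, the frame components of $r^2\Ric(g)$ are expressions in $\Phi$
and its derivatives by $\T$, $D$, $\nabla$, with no explicit dependence on $r$.
Each term has at most two derivatives. The linear part is $F$ plus terms in
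$\beta$.

It remains to find the terms with two $u$-derivatives. They form the Ricci tensor
of the metric obtained by freezing $r$ and $\theta$ in the coefficients of
(\ref{metric}). After $u$-dependent translations of $r$ and $\theta$, that metric
is the plane wave
\[
-2e^{2\beta(u)}du\,dr+r_0^2\gamma_{AB}(u)d\theta^Ad\theta^B .
\]
Since $\det\gamma$ is constant, its Ricci tensor is
$-\frac14|\pa_u\gamma|_\gamma^2du^2$. \qed

Combining the two lemmas, we obtain
\begin{equation}\label{wave}
\begin{aligned}
D\T\phi&=G_1,\\
(D-2)\T b&=\dv\T\phi+G_2,\\
\T v&=-\dv\T b-\tfrac14|\T\gamma|_\gamma^2+G_3,
\end{aligned}
\end{equation}
where the $G_i$ are sums of terms $S$ and of components of $E$. Under Condition A,
(\ref{vac}) gives $Z^k\beta=O(\ep^2/r^2)$, so $Z^kG_i=O(\ep/r)$. Hence the
\emph{news tensor} $\N=\lim_{r\to\infty}\T\phi$ exists, all its derivatives are
$O(\ep)$, and
\begin{equation}\label{int}
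\begin{aligned}
\T\phi-\N&=-\int_r^\infty G_1\,\frac{dr'}{r'},\\
\T b+\tfrac12\dv\N&=-\int_r^\infty\Big(\frac r{r'}\Big)^2
\big[\dv(\T\phi-\N)+G_2\big]\frac{dr'}{r'} .
\end{aligned}
\end{equation}
Thus $\T v\to\frac12\dv\dv\N-\frac14|\N|^2$ uniformly. The Bondi mass is
$m(u)=\frac1{8\pi}\int_{S^2}\lim rv\,dS$, and we recover the mass loss formula. For
$I=[u_0,u_1]$, the mean rate of mass loss is
\begin{equation}\label{loss}
\LL(I)=\frac{m(u_0)-m(u_1)}{|I|}=\frac1{32\pi|I|}\int_I\int_{S^2}|\N|^2dS\,du .
\end{equation}

We shall argue with sequences of spacetimes for which $N$, $\sigma$, $K$ are fixed,
$\ep\to0$, $\delta\to0$ and $|I|\geq1/\ep$. The index of the sequence is omitted,
and $O$ and $o$ refer to the sequence. We put
\[
\tau=\ep^{-1/2},\qquad I=[-T,T],\qquad T\geq\tau^2/2 .
\]
The number $\tau$ is the orbital time scale.

\section{Motion of the bodies}

Let $\X$ be the set of solutions $(\mu_a,\zeta_a(s))$, $s\in\R$, of Newton's
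equations
\[
\zeta_a''=\sum_{a'\neq a}\mu_{a'}\frac{\zeta_{a'}-\zeta_a}{|\zeta_{a'}-\zeta_a|^3}
\]
such that $\sigma\leq\mu_a\leq1$, and $|\zeta_a|\leq1$,
$|\zeta_a-\zeta_{a'}|\geq\sigma$ for all $s$. Each derivative of $\zeta_a$ is
uniformly bounded on $\X$. So $\X$ is compact for locally uniform convergence with
all derivatives. The next lemma uses the surface integrals of
Einstein--Infeld--Hoffmann \cite{EIH}, in the form of \cite{TH}.

\begin{lemma}\label{motion}
Suppose that Condition B holds. Let $|t_0|\leq\vartheta T$, where $\vartheta<1$ is
fixed and $t_0$ may vary along the sequence. Then a subsequence of
\[
\big(m_a(t_0+\tau s)/\ep,\ z_a(t_0+\tau s)\big)
\]
converges locally uniformly in $s$ to an element of $\X$.
\end{lemma}

\pf We work in the coordinates $(t,y)$. Let $B_a(t)$ be the ball of radius
$\sigma/2$ about $z_a(t)$. Extend $\mathfrak g^{\mu\nu}=\sqrt{-\det g}\,g^{\mu\nu}$
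smoothly from a neighbourhood of $\pa B_a(t)$ to the ball, in any way. Put
\[
\Theta^{\mu\nu}=\frac1{16\pi}\pa_\kappa\pa_\lambda
\big(\mathfrak g^{\mu\nu}\mathfrak g^{\kappa\lambda}
-\mathfrak g^{\mu\kappa}\mathfrak g^{\nu\lambda}\big).
\]
This is symmetric and $\pa_\mu\Theta^{\mu\nu}=0$ identically. The integrals
\[
\bar m_a=\int_{B_a}\Theta^{00},\qquad \bar y_a^i=\int_{B_a}y^i\Theta^{00},\qquad
\bar p_a^i=\int_{B_a}\Theta^{0i}
\]
reduce to integrals over $\pa B_a$. Evaluating them by Condition B gives
$\bar m_a=m_a+o(\ep)$ and $\bar y_a=m_az_a+o(\ep)$.

On $\pa B_a$ the vacuum equations hold. So there $\Theta$ is the Landau--Lifshitz
pseudotensor density, which is quadratic in $\pa g$ \cite{LL}. Hence
$\Theta^{00}=O(\ep^2)$, $\Theta^{0i}=o(\ep^2)$ and
\[
\Theta^{ij}=\frac1{4\pi}\Big(\pa_iU\pa_jU-\frac12\delta_{ij}|\pa_yU|^2\Big)+o(\ep^2).
\]
The conservation law and $\dot z_a=o(1)$ now give
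\[
\frac{d\bar m_a}{dt}=o(\ep^2),\qquad \frac{d\bar y_a}{dt}=\bar p_a+o(\ep^2),
\]
\[
\frac{d\bar p_a}{dt}=\sum_{a'\neq a}m_am_{a'}\frac{z_{a'}-z_a}{|z_{a'}-z_a|^3}+o(\ep^2).
\]
Recall that $\ep\tau^2=1$. As functions of $s$, the quantities $\bar m_a/\ep$,
$\bar y_a/\ep$ and $\tau\bar p_a/\ep$ therefore satisfy Newton's equations for
mass, mass moment and momentum, up to $o(1)$. The second is bounded and the third
has bounded derivative, so the third is bounded too. Since
$(1-\vartheta)T/\tau\to\infty$, the Arzel\`a--Ascoli theorem completes the proof.
\qed

For a motion in $\X$ and $\ell\geq2$, define
\begin{equation}\label{Ll}
\begin{gathered}
V_\ell(s,n)=\sum_a\mu_a|\zeta_a|^\ell\,
\mathrm P_\ell\Big(\frac{n\cdot\zeta_a}{|\zeta_a|}\Big),\qquad
L_\ell(s)=c_\ell\int_{S^2}|\pa_s^{\ell+1}V_\ell|^2dS,\\
c_\ell=\frac{(\ell+1)(\ell+2)}{4\pi\ell(\ell-1)\,[(2\ell-1)!!]^2},
\end{gathered}
\end{equation}
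where $\mathrm P_\ell$ is the Legendre polynomial. Then $L_\ell$ is the classical
luminosity of the mass moment of order $\ell$ \cite{T}. In particular
$L_2=\frac15|Q'''|^2$, where $Q$ is the trace-free part of
$\sum\mu_a\zeta_a\otimes\zeta_a$.

\begin{lemma}\label{moments}
There is $c_0=c_0(N,\sigma)>0$ such that every motion in $\X$ satisfies
\[
\int_0^1\sum_{\ell=2}^NL_\ell\,ds\geq2c_0 .
\]
\end{lemma}

\pf By compactness it suffices to show that the integral never vanishes. Suppose
that it does. The motion is analytic, so $V_2,\dots,V_N$ are polynomials in $s$.
They are bounded, hence constant. The center of mass is constant for the same
reason.

Let $e_1,e_2$ be orthonormal and put $w_a=(e_1+ie_2)\cdot\zeta_a$. Pairing $V_\ell$
with the spherical harmonic $((e_1+ie_2)\cdot n)^\ell$, we see that
$\sum\mu_aw_a^\ell$ is constant. Thus
\[
\sum_a w_a^{\ell-1}\mu_aw_a'=0,\qquad 1\leq\ell\leq N .
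\]
At a given time the $w_a$ are distinct for almost every choice of $e_1,e_2$. Then
the Vandermonde matrix is invertible and all $w_a'$ vanish. Hence the bodies are at
rest. This is impossible, because
\[
\sum_a\mu_a\zeta_a\cdot\zeta_a''
=-\sum_{a<a'}\frac{\mu_a\mu_{a'}}{|\zeta_a-\zeta_{a'}|}<0 .
\]
\qed

\section{Oscillation of the exterior field}

In this section and the next we assume Condition A. We fix $\ell\geq2$, put
\[
\lambda=\ell+1,\qquad \nu=\ep\tau^{-\lambda}=\ep^{(\ell+3)/2},
\]
and suppose that
\begin{equation}\label{small}
\LL(I)=O(\nu^2).
\end{equation}

For a tensor $f(u,r,n)$, define a function of $r$ by
\[
\|f\|^2=\frac1{2T}\int_\R\int_{S^2}|f|^2dS\,du .
\]
A \emph{cutoff} is a function $\chi(u/T)$ with $\chi\in C_c^\infty(-1,1)$ fixed. We
denote it by $\chi$, and we write $\chi'$ for $\chi'(u/T)$. Let $\xi$ be the Fourier
variable dual to $u$, and let $P_\omega$ be the projection onto $|\xi|\geq\omega$.

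We write $A\prec B$ if $A\leq C_\kappa\tau^\kappa B$ for every $\kappa>0$. For
$\tau^{-1}\leq\omega\leq1$, the notation
\[
[f]_\omega\prec X
\]
means that $\|P_{c\omega}(\chi Z^kf)\|\prec X$ for every $c>0$, every cutoff $\chi$
and every $k$. The constants may depend on $c,\chi,k$. They do not depend on
$\omega$, on $r$ or on the member of the sequence.

\begin{lemma}\label{rules}
Let $X$ be a non-increasing function on an interval $r\geq r_0\geq2$, with
$X\geq\tau^{-A}/r$ for some fixed $A$. On this interval the following hold.
\begin{enumerate}
\item[(i)] If $|Z^kf|\leq C_k\tau^AX$ for all $k$, and
$\|P_{c\omega}(\chi f)\|\prec X$ for all $c$ and $\chi$, then $[f]_\omega\prec X$.
\item[(ii)] If $X\geq\tau^{-A}$ is constant and $[\T\Psi]_\omega\prec X$, then
$[\Psi]_\omega\prec X/(\omega r)$.
\item[(iii)] If $[\Psi]_\omega\prec X$, then $[E]_\omega\prec\ep X$ and
$[F]_\omega\prec\ep rX$. If also $[\T\Psi]_\omega\prec X$, then
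$[\,|\T\gamma|_\gamma^2\,]_\omega\prec\ep X$.
\end{enumerate}
\end{lemma}

\pf (i) On $\R\times[r,2r]\times S^2$, with the variables $(u,\log r,n)$,
interpolate between the $L^2$ norm of $P_{c\omega}(\chi f)$ and a high Sobolev norm.
The power of $\tau^A$ which is lost tends to zero as the order of that norm grows.
Sobolev's inequality in $\log r$ then gives $\|Z^kP_{c\omega}(\chi f)\|\prec X$.
Derivatives which fall on $\chi$ produce other cutoffs, and are handled by
induction on $k$.

(ii) For $f=Z^k\Psi$ we have
\[
\|P_{c\omega}(\chi f)\|\leq\frac1{c\omega r}\|P_{c\omega}(\chi\T f)\|
+\frac1{c\omega T}\|P_{c\omega}(\chi'f)\| .
\]
Since $\omega T\geq\tau/2$ and $f=O(1/r)$, finitely many iterations give the claim.

(iii) For bounded $f_1,f_2\in L^2$, let $f_1^0,f_2^0$ be smooth frequency
truncations which keep $|\xi|\leq\omega/4$ and remove $|\xi|\geq\omega/3$. Write
\[
f_1f_2=(f_1-f_1^0)f_2+f_1^0(f_2-f_2^0)+f_1^0f_2^0 .
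\]
The last term is annihilated by $P_\omega$. So for each $r$ and any $\omega>0$,
\[
\|P_\omega(f_1f_2)\|\leq C\big(\|P_{\omega/4}f_1\|\sup|f_2|
+\|P_{\omega/4}f_2\|\sup|f_1|\big).
\]
We apply this to $\chi f_1f_2=(\chi f_1)(\tilde\chi f_2)$, where the cutoff
$\tilde\chi$ equals one on the support of $\chi$. A smooth coefficient $f(\Phi)$
can be replaced by a Taylor polynomial of high degree, because $Z^k\Phi=O(\ep/r)$
and $X\geq\tau^{-A}/r$.

In this way (\ref{vac}) gives $[D\beta]_\omega\prec\ep X/r$. Integration from
infinity gives $[\beta]_\omega\prec\ep X/r$. Hence $[\Phi]_\omega\prec X$, and
every term $f(\Phi)Z^k\Phi Z^{k'}\Phi$ obeys the bound $\ep X/r$. The terms of $E$
carry at most one factor $r$, and $|\T\gamma|_\gamma^2$ carries two. This proves the
first two claims. For the last, write
$|\T\gamma|_\gamma^2=f(\phi)\,\T\phi\,\T\phi$ and use $Z^k\T\phi=O(\ep)$. \qed

We first treat the wave zone.

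\begin{lemma}\label{wavezone}
Fix $0<\alpha<1$. For $r\geq\tau^\alpha/\omega$,
\[
[\T\Psi]_\omega\prec\nu,\qquad [\Psi]_\omega\prec\frac\nu{\omega r},\qquad
[\T v-\tfrac12\dv\dv\N]_\omega\prec\tau^{-\alpha}\nu .
\]
\end{lemma}

\pf By (\ref{loss}), (\ref{small}) and Lemma \ref{rules}(i), we have
$[\N]_\omega\prec\nu$. Suppose that $[\T\Psi]_\omega\prec X$ in this region, for a
constant $X\geq\nu$. This is true for $X=\ep$. Lemma \ref{rules} gives
\[
[\Psi]_\omega\prec\frac X{\omega r},\qquad [G_i]_\omega\prec\frac X{\omega r},
\qquad [\,|\T\gamma|_\gamma^2\,]_\omega\prec\ep X .
\]
By (\ref{int}) and the last line of (\ref{wave}), each of
\[
\T\phi-\N,\qquad \T b+\tfrac12\dv\N,\qquad \T v-\tfrac12\dv\dv\N
\]
satisfies $[\,\cdot\,]_\omega\prec\tau^{-\alpha}X$. So $X$ can be replaced by
$\max(\nu,\tau^{-\alpha}X)$. After finitely many steps $X=\nu$, and the three
estimates follow. \qed

To pass from the wave zone to the source we use a weighted inequality, of the kind
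which underlies the Rellich--Kato uniqueness theorem \cite{K}.

\begin{lemma}\label{carleman}
Let $f$ be a real function on Minkowski spacetime, supported in
$0<r_1\leq r\leq r_2$, which lies in $L^2$ together with all its derivatives. For
$j\geq1$,
\[
\sup_r r^j\|f\|\leq\log(r_2/r_1)\,\sup_r r^{j+2}\|\Box f\| .
\]
\end{lemma}

\pf Let $w=r^jf$, and let $\Lambda$ be $r\pa_r$ at fixed $x^0$. Then
\[
r^{j+2}\Box f=\big(\Lambda^2+j^2-j+\triangle-r^2\pa_0^2\big)w-(2j-1)\Lambda w .
\]
Multiply by $-\Lambda w$ and integrate with respect to $dx^0\,dS\,dr/r$. This gives
\[
-\int r^{j+2}\,\Box f\,\Lambda w=(2j-1)\int|\Lambda w|^2+\int r^2|\pa_0w|^2 .
\]
Hence $\int|\Lambda w|^2\leq\int|r^{j+2}\Box f|^2$. Now use
$\|w\|\leq\int\|\Lambda w\|\,dr/r$ and the Cauchy--Schwarz inequality. \qed

\begin{proposition}\label{decay}
For all $r\geq2$,
\[
[\Psi]_{1/\tau}\prec\ep\,(r^{-\lambda}+\tau^{-\lambda}).
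\]
\end{proposition}

\pf Suppose that the estimate holds with an extra factor $\tau^p$, where $p\geq1$
is an integer. By Condition A this is true for $p=\lambda$. We show that it then
holds with the factor $\tau^{p-1}$. Put $Y=\tau^{p-1}\ep$.

Fix $0<c<1$, a cutoff $\chi$ and $0<\alpha<1$. We write $A\lesssim B$ if
$A\leq C\tau^{C_0\alpha}B$, where $C_0$ depends only on $\ell$. Divide
$\{|\xi|\geq c/\tau\}$ into the bands $\omega\leq|\xi|<2\omega$, where
$\omega=2^j/\tau\leq1$ and $j\geq0$. The first band is extended down to $c/\tau$,
and the last is extended to infinity. Let $\Pi_\omega$ be the projection onto a
band. Put
\[
\Psi_\omega=\Pi_\omega(\chi\Psi),\qquad \rho=\tau^\alpha/\omega\leq\tau^{1+\alpha}.
\]
For $r\geq\rho$, Lemma \ref{wavezone} gives
$\|Z^k\Psi_\omega\|\prec\nu\leq Y\tau^{-\lambda}$. We claim that
\begin{equation}\label{claim}
\|Z^k\Psi_\omega\|\lesssim Yr^{-\lambda}\qquad\text{for }2\leq r\leq2\rho .
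\end{equation}
We already know this on $[\rho,2\rho]$, and it holds on $[2,4]$ by Condition A. For
the last band $\rho\leq2\tau^\alpha$, so Condition A gives it on the whole interval.

Consider any other band. Let $h_\omega$ be the tensor associated to $\Psi_\omega$,
and let $F_\omega=r^2\Ric'(h_\omega)$. By Lemma \ref{linear}, each term of $F$
contains at most one $\T$. So $F_\omega-\Pi_\omega(\chi F)$ is a sum of terms
$(r/T)\Pi_\omega(\chi'Z^k\Psi)$. Since $1/T\leq2\ep$, Lemma \ref{rules}(iii) gives
\begin{equation}\label{source}
\|Z^kF_\omega\|\prec\ep r\cdot\tau^p\ep\,(r^{-\lambda}+\tau^{-\lambda})
\lesssim\tau^{p-1}\ep\,r^{-\lambda}\qquad(r\leq2\rho).
\end{equation}
Here we used $\ep r\leq2\tau^{\alpha-1}$.

The operator $r\pa_\mu$ is a combination of $\T$, $D$, $\nabla$ with coefficients
smooth on $S^2$. On our band, $\T$ has norm at most $4\tau^\alpha$ for
$r\leq2\rho$. Let $f$ be a Cartesian component of $R'(h_\omega)$. By the Bianchi
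identity and (\ref{source}),
\[
\|\Box f\|\lesssim Yr^{-\lambda-4}\quad\text{on }[2,2\rho].
\]
By the known cases of (\ref{claim}),
\[
\|f\|+r\|\pa f\|\lesssim Yr^{-\lambda-2}\quad\text{on }[2,4]\cup[\rho,2\rho].
\]
Multiply $f$ by a function of $r$ which equals one on $[4,\rho]$, is supported in
$(2,2\rho)$ and has bounded $D$-derivatives. Lemma \ref{carleman} with
$j=\lambda+2$ gives $\|f\|\lesssim Yr^{-\lambda-2}$ on $[2,2\rho]$. By interpolation,
as in Lemma \ref{rules}(i), the same bound holds for $Z^kf$.

Now integrate the three equations (\ref{hyp}) for $\Psi_\omega$, in the order given,
inwards from $r=\rho$. Their left sides are products of factors $D+j$ with
$j\leq2<\lambda$, and
\[
w(r)=\Big(\frac\rho r\Big)^jw(\rho)
-\int_r^\rho\Big(\frac{r'}r\Big)^j(D+j)w\,\frac{dr'}{r'} .
\]
So each integration preserves the bound $Yr^{-\lambda}$. This proves (\ref{claim}).

There are $O(\log\tau)$ bands, and $\alpha$ is arbitrarily small. Therefore
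$\|P_{c/\tau}(\chi\Psi)\|\prec Y(r^{-\lambda}+\tau^{-\lambda})$. Lemma
\ref{rules}(i) completes the induction. \qed

\section{The multipole formula}

For a function on $S^2$, a subscript $\ell$ denotes its projection onto the
spherical harmonics of degree $\ell$. Let $\varphi$ be a fixed real Schwartz
function with $\hat\varphi\in C_c^\infty(\R\setminus\{0\})$. Let $\Pi$ be the
Fourier multiplier $\hat\varphi(\tau\xi)$. It is a band-pass filter at the orbital
frequency. The next theorem concerns the exterior alone, so the source is arbitrary.

\begin{theorem}\label{multipole}
Suppose that Condition A and (\ref{small}) hold. Suppose that the curvature of $g$
satisfies
\begin{equation}\label{newt}
R_{urur}=-\pa_r^2U+o(\ep)\qquad\text{uniformly for }u\in I,\ 2\leq r\leq3,
\end{equation}
where $U=\sum_jr^{-j-1}U_j(u,n)$ is harmonic in $r>1$ for each $u$. Then for every
cutoff $\chi$,
\[
\Big\|\Pi(\chi\dv\dv\N)_\ell
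-\frac{2(\ell+1)(\ell+2)}{(2\ell-1)!!}\,\pa_u^{\ell+1}\Pi(\chi U_\ell)\Big\|=o(\nu).
\]
\end{theorem}

\pf Let $\alpha>0$ be small and put $\rho=\tau^{1+\alpha}$. We use $\lesssim$ as in
the preceding proof. Let $\tilde h$ be the tensor associated to $\Pi(\chi\Psi)$. By
Proposition \ref{decay}, the estimate (\ref{source}) holds for $r^2\Ric'(\tilde h)$
with $p=0$.

Put $f=D(D-1)\Pi(\chi v)$ and $H=r^2\Box f$. By (\ref{tidal}), with
$R'=R'(\tilde h)$,
\[
-\tfrac12\Box f=x^ix^j\Box R'_{0i0j}+4x^j\pa_iR'_{0i0j}+2R'_{0i0i}.
\]
Every term on the right is expressed through $\Ric'(\tilde h)$. Hence
\begin{equation}\label{H}
\|H\|\lesssim\tau^{-1}\ep\,r^{-\lambda}\qquad(2\leq r\leq\rho).
\end{equation}
The function $\psi=rf_\ell$ satisfies
\[
\pa_r^2\psi-2\pa_u\pa_r\psi-\frac{\ell(\ell+1)}{r^2}\psi=\frac{H_\ell}r .
\]

Let $J(z)=zj_\ell(z)$, where $j_\ell$ is the spherical Bessel function. It solves
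$J''+J=\ell(\ell+1)J/z^2$. For real $z$ it satisfies $|J|\leq C\min(1,|z|^\lambda)$
and
\[
J(z)=\frac{z^{\ell+1}}{(2\ell+1)!!}+O(z^{\ell+3})\quad(z\to0),
\]
\[
e^{-iz}(J'+iJ)=(-i)^\ell+O(|z|^{-1})\quad(|z|\to\infty).
\]
Take the unitary Fourier transform in $u$, so that $\pa_u$ becomes $i\xi$. Define
\[
\W(r)=e^{-i\xi r}\Big[J(\xi r)\,\pa_r\hat\psi-\xi\,(J'+iJ)(\xi r)\,\hat\psi\Big].
\]
Then $\pa_r\W=e^{-i\xi r}J(\xi r)\hat H_\ell/r$. Only frequencies comparable to
$1/\tau$ occur. So (\ref{H}) gives
\[
\|\W(\rho)-\W(2)\|\leq C\int_2^\rho\Big(\frac r\tau\Big)^\lambda\|H\|\frac{dr}r
\lesssim\frac\nu\tau .
\]
This is $o(\nu)$ if $\alpha$ is small enough. It remains to evaluate the two ends.
All errors below are measured in $\|\cdot\|$.

At $r=\rho$, Lemma \ref{wavezone} gives $\|\pa_r\psi\|\prec\tau^{-\alpha}\nu$ and
\[
\pa_u\psi=(D-1)(D-2)\Pi\Big(\chi\T v+\frac rT\chi'v\Big)_\ell
=\Pi(\chi\dv\dv\N)_\ell+o(\nu).
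\]
Denote the main term on the right by $\mathfrak n$. It is $O(\nu)$ by
(\ref{small}). Since $|\xi|\rho\to\infty$,
\[
\W(\rho)=-(-i)^{\ell+1}\hat{\mathfrak n}+o(\nu).
\]

For $2\leq r\leq3$ we have $\beta=O(\ep^2)$ with all derivatives, so the curvature
of $g$ is $R'(h)+O(\ep^2)$. By (\ref{tidal}) and (\ref{newt}),
\[
\psi=\mathfrak a\,r^{-\ell}+o(\ep),\qquad
\mathfrak a=2(\ell+1)(\ell+2)\,\Pi(\chi U_\ell).
\]
The second $r$-derivative of the error is $O(\ep)$. By interpolation, its first
$r$-derivative is $o(\ep)$. The power series of $J$ now gives
\[
\W(2)=-\frac{\xi^{\ell+1}}{(2\ell-1)!!}\,\hat{\mathfrak a}+o(\nu).
\]
Thus $\hat{\mathfrak n}=(i\xi)^{\ell+1}\hat{\mathfrak a}/(2\ell-1)!!+o(\nu)$, as
claimed. \qed

\section{Positivity of the rate of mass loss}

Consider a sequence which satisfies Condition A and Condition B. Let
$\X_0\subset\X$ be the set of all motions obtained from it by Lemma \ref{motion}.

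\begin{proposition}\label{liminf}
For every $\ell_0\geq2$ and $s_0>0$,
\[
\liminf\frac{\LL(I)}{\ep^{\ell_0+3}}\geq
\inf_{\X_0}\frac1{s_0}\int_0^{s_0}\sum_{\ell=2}^{\ell_0}L_\ell\,ds .
\]
\end{proposition}

\pf We may assume that the left side is a finite limit. Then (\ref{small}) holds
for every $\ell\leq\ell_0$. By Condition B the curvature in the coordinates $(t,y)$
is $O(\ep)$, and $R_{0i0j}=-\pa_i\pa_jU+o(\ep)$. The two charts agree up to $o(1)$
on the shell, and $U$ changes by $o(\ep)$ in bounded time. So (\ref{newt}) holds,
with
\[
U_\ell(u,n)=\sum_am_a(u)|z_a(u)|^\ell\,
\mathrm P_\ell\Big(\frac{n\cdot z_a(u)}{|z_a(u)|}\Big).
\]

The trace-free Hessians of orthonormal spherical harmonics are orthogonal. In
degree $\ell$ their squared norm is $\frac12(\ell-1)\ell(\ell+1)(\ell+2)$. By
Bessel's inequality,
\[
\int_{S^2}|\N|^2dS\geq\sum_{\ell\geq2}\frac2{(\ell-1)\ell(\ell+1)(\ell+2)}
\int_{S^2}|(\dv\dv\N)_\ell|^2dS .
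\]
Take $0\leq\chi\leq1$ and $|\hat\varphi|\leq1$. Then (\ref{loss}) and Theorem
\ref{multipole} give
\begin{equation}\label{filtered}
\frac{\LL(I)}{\ep^{\ell_0+3}}\geq\sum_{\ell=2}^{\ell_0}c_\ell\,
\big\|\varphi^{(\ell+1)}*(\chi U_\ell/\ep)\big\|^2-o(1),
\end{equation}
where the convolution is taken in the variable $s=u/\tau$.

Fix $\vartheta<1$, and choose $\chi\in C_c^\infty(-1,1)$ equal to one near
$[-\vartheta,\vartheta]$. Divide $[-\vartheta T,\vartheta T]$ into intervals of
length $s_0\tau$, leaving a remainder of length $o(T)$. For each spacetime choose
the interval which contributes least to the sum in (\ref{filtered}), and apply
Lemma \ref{motion} at its left end. By dominated convergence,
\[
\lim\frac{\LL(I)}{\ep^{\ell_0+3}}\geq\vartheta\inf_{\X_0}\frac1{s_0}\int_0^{s_0}
\sum_{\ell=2}^{\ell_0}c_\ell\int_{S^2}|\varphi*\pa_s^{\ell+1}V_\ell|^2dS\,ds .
\]

Finally take $\hat\varphi(\xi)=\eta(\xi/A)-\eta(A\xi)$, where
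$\eta\in C_c^\infty(\R)$ is even, takes values in $[0,1]$ and equals one near zero.
The function $V_\ell$ and each of its derivatives are uniformly bounded on $\X$. So
$\varphi*\pa_s^{\ell+1}V_\ell=\pa_s^{\ell+1}V_\ell+O(1/A)$ uniformly. Let
$A\to\infty$ and $\vartheta\to1$. \qed

\begin{theorem}\label{mainthm}
Let $N\geq2$. There are $c_0=c_0(N,\sigma)>0$ and $\delta_0=\delta_0(N,\sigma,K)>0$
with the following property. Suppose that a spacetime satisfies {\bf Condition A}
and {\bf Condition B} on $I=[u_0,u_1]$, with $\ep,\delta\leq\delta_0$ and
$|I|\geq1/\ep$. Then
\[
m(u_0)-m(u_1)\geq c_0\,\ep^{N+3}(u_1-u_0),
\]
and consequently
\[
u_1-u_0\leq\frac{K_0}{c_0}\,\ep^{-N-2}.
\]
In particular, no spacetime satisfies the two conditions, with fixed
$\ep,\delta\leq\delta_0$, for all $u\geq u_0$.
\end{theorem}

\pf Take $c_0$ from Lemma \ref{moments}. If no $\delta_0$ exists, there is a
sequence with $\ep,\delta\to0$ and $\LL(I)<c_0\ep^{N+3}$. This contradicts Lemma
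\ref{moments} and Proposition \ref{liminf} with $\ell_0=N$ and $s_0=1$. The second
inequality follows because $|m(u)|\leq K_0\ep/2$. \qed

For two bodies we can identify the constant.

\begin{theorem}\label{binary}
For every $\kappa>0$ there is $\delta_0=\delta_0(\kappa,\sigma,K)>0$ with the
following property. Suppose that a spacetime satisfies {\bf Condition A} and
{\bf Condition B} with $N=2$, $\ep,\delta\leq\delta_0$ and $|I|\geq1/\ep$. If $m_1$
and $m_2$ are constant and $|z_1-z_2|\leq d$, then
\[
\LL(I)\geq\Big(\frac{32}5-\kappa\Big)\frac{m_1^2m_2^2(m_1+m_2)}{d^5}.
\]
\end{theorem}

\pf We may assume that $\sigma\leq d\leq2$. Suppose that the inequality fails along
a sequence with $\ep,\delta\to0$. Passing to a subsequence, we have
$m_a/\ep\to\mu_a$ and $d\to d_0$. Every motion in $\X_0$ is then a Kepler ellipse,
with semi-major axis $d_1\leq d_0$ and eccentricity $e<1$. By the Newtonian
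computation of Peters and Mathews \cite{PM}, the mean of $L_2=\frac15|Q'''|^2$ over
a period is
\[
\frac{32}5\,\frac{\mu_1^2\mu_2^2(\mu_1+\mu_2)}{d_1^5(1-e^2)^{7/2}}
\Big(1+\frac{73}{24}e^2+\frac{37}{96}e^4\Big)
\geq\frac{32}5\,\frac{\mu_1^2\mu_2^2(\mu_1+\mu_2)}{d_0^5}.
\]
The periods are uniformly bounded. Proposition \ref{liminf} with $\ell_0=2$ and
$s_0\to\infty$ gives a contradiction. \qed

We close with two remarks on the exponents. First, for $N$ equal masses at the
vertices of a rotating regular polygon, $V_\ell$ is constant for $\ell<N$. The
formal theory \cite{T} then predicts a luminosity of order exactly $\ep^{N+3}$. So
we expect the exponent in Theorem \ref{mainthm} to be optimal for every $N$. A proof
would require constructing the corresponding spacetimes.

Second, the bound on the lifetime allows the bodies to spend their whole mass on
maintaining the orbits. If the total loss is $O(\ep^2)$, as when only the orbital
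energy is available, Theorem \ref{mainthm} gives $|I|\leq C\ep^{-N-1}$. For $N=2$
this is the order $R^4/M^3$ of Peters' coalescence time \cite{Pe}.

\begin{thebibliography}{ERGH}

\bibitem[AS]{AS} S. Alexakis, V. Schlue, {\it Non-existence of time-periodic vacuum
spacetimes}, J. Differential Geom. 108 (2018), 1--62.

\bibitem[AAK]{AAK} \'E. Amorim, H. Andr\'easson, M. Kunze, {\it Proof of the
Einstein quadrupole formula for solutions of the Einstein--Vlasov system close to
Minkowski spacetime}, arXiv:2309.00431.

\bibitem[BST]{BST} J. Bi\v c\'ak, M. Scholtz, P. Tod, {\it On asymptotically flat
solutions of Einstein's equations periodic in time I}, Class. Quantum Grav. 27
(2010), 055007.

\bibitem[B]{B} L. Blanchet, {\it Gravitational radiation from post-Newtonian sources
and inspiralling compact binaries}, Living Rev. Relativ. 17 (2014), 2.

\bibitem[BC]{BC} L. Blanchet, G. Comp\`ere, G. Faye, R. Oliveri, A. Seraj,
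{\it Multipole expansion of gravitational waves: from harmonic to Bondi
coordinates}, arXiv:2011.10000.

\bibitem[BBM]{BBM} H. Bondi, M. van der Burg, A. Metzner, {\it Gravitational waves
in general relativity VII}, Proc. Roy. Soc. London A 269 (1962), 21--52.

\bibitem[CJL]{CJL} P. Chru\'sciel, J. Jezierski, S. \L\c eski, {\it The
Trautman--Bondi mass of hyperboloidal initial data sets}, Adv. Theor. Math. Phys. 8
(2004), 83--139.

\bibitem[Da]{Da} T. Damour, {\it Gravitational radiation and the motion of compact
bodies}, in: Gravitational Radiation, North-Holland, 1983, 59--144.

\bibitem[ERGH]{ERGH} J. Ehlers, A. Rosenblum, J. Goldberg, P. Havas, {\it Comments
on gravitational radiation damping and energy loss in binary systems}, Astrophys. J.
208 (1976), L77--L81.

\bibitem[EIH]{EIH} A. Einstein, L. Infeld, B. Hoffmann, {\it The gravitational
equations and the problem of motion}, Ann. of Math. 39 (1938), 65--100.

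\bibitem[GS]{GS} G. Gibbons, J. Stewart, {\it Absence of asymptotically flat
solutions of Einstein's equations which are periodic and empty near infinity}, in:
Classical General Relativity, Cambridge Univ. Press, 1984, 77--94.

\bibitem[HKLZ]{HKLZ} S. Hirsch, M. Khuri, M. Lesourd, Y. Zhang, {\it The
hyperboloidal and spacetime positive mass theorem in all dimensions},
arXiv:2604.24746.

\bibitem[HYZ]{HYZ} W.-l. Huang, S. T. Yau, X. Zhang, {\it Positivity of the Bondi
mass in Bondi's radiating spacetimes}, arXiv preprint, April 2006.

\bibitem[K]{K} T. Kato, {\it Growth properties of solutions of the reduced wave
equation with a variable coefficient}, Comm. Pure Appl. Math. 12 (1959), 403--425.

\bibitem[LL]{LL} L. Landau, E. Lifshitz, {\it The Classical Theory of Fields}, 4th
ed., Pergamon, 1975.

\bibitem[MN]{MN} C. Moore, M. Nauenberg, {\it New periodic orbits for the $n$-body
problem}, arXiv:math/0511219.

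\bibitem[O]{O} OpenAI, {\it Area-controlled end replacement and the Bondi Penrose
inequality in the CKS class}, preprint, 2026, github.com/openai/math.

\bibitem[Pa]{Pa} A. Papapetrou, {\it \"Uber periodische nichtsingul\"are L\"osungen
in der allgemeinen Relativit\"atstheorie}, Ann. Physik 20 (1957), 399--411.

\bibitem[Pe]{Pe} P. Peters, {\it Gravitational radiation and the motion of two point
masses}, Phys. Rev. 136 (1964), B1224--B1232.

\bibitem[PM]{PM} P. Peters, J. Mathews, {\it Gravitational radiation from point
masses in a Keplerian orbit}, Phys. Rev. 131 (1963), 435--440.

\bibitem[S]{S} R. Sachs, {\it Gravitational waves in general relativity VIII}, Proc.
Roy. Soc. London A 270 (1962), 103--126.

\bibitem[SY]{SY} R. Schoen, S. T. Yau, {\it Proof that the Bondi mass is positive},
Phys. Rev. Lett. 48 (1982), 369--371.

\bibitem[T]{T} K. Thorne, {\it Multipole expansions of gravitational radiation},
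Rev. Mod. Phys. 52 (1980), 299--339.

\bibitem[TH]{TH} K. Thorne, J. Hartle, {\it Laws of motion and precession for black
holes and other bodies}, Phys. Rev. D 31 (1985), 1815--1837.

\bibitem[W]{W} J. Winicour, {\it The quadrupole radiation formula}, Gen. Relativity
Gravitation 19 (1987), 281--287.

\end{thebibliography}

\end{document}
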